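\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Fac}[Thm]{Fact}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Step}{Step}
\newtheorem{ntt}{Notations}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\sys}{sys}

\begin{document}

\title[Dimension-free tropical collapse]
{Tropical collapse of abelian varieties\\
- optimal rates for all dimensions and polarizations -}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Odaka showed that degenerating principally polarized abelian varieties of
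dimension $g$ collapse to flat tori of real dimension at most $g$. We compute
the Gromov-Hausdorff distance from \textit{every} principally polarized
abelian variety to the set of such tori, up to a factor independent of $g$.

For every polarization type and every target dimension, we then determine the
largest possible distance, again up to an absolute factor. Finally, we
classify the Gromov-Hausdorff limits of abelian varieties of unbounded
dimension.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the tropical geometric compactification
$\bar{A_g}^T=A_g\sqcup T_g$ constructed by Odaka \cite{Od}. Each principally
polarized abelian variety of dimension $g$ carries a flat K\"ahler metric.
Odaka proved that, after rescaling to diameter $1$, the Gromov-Hausdorff limits
of degenerating sequences form exactly the set $T_g$ of flat tori of diameter
$1$ and real dimension between $1$ and $g$. That theorem gives no rate, and it
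fixes both the dimension and the polarization type. We remove these three
restrictions.

We give a polarized abelian variety $V$ the flat metric in the class of its
polarization, \textit{without} rescaling, and put
$$
\rho_m(V):=\inf\{d_{GH}(V,Y)\mid Y\text{ is a flat torus},\ \dim_\R Y\le m\}.
$$
The notation $A\asymp B$ means that $A/B$ lies between two positive
\textit{absolute} constants. A flat torus has Harder-Narasimhan slopes
$\sigma_1\ge\sigma_2\ge\cdots$, recalled in \S\ref{sec.slopes}; for a
rectangular torus they are the side lengths. The outcome of \S2 is the following.

\begin{Thm}[{cf.\ \ref{ppav}, \ref{boundary}}]\label{intro1}
Every $V\in A_g$ has a canonical quotient torus $V^{tr}$ of real dimension at
most $g$, and
$$
\rho_g(V)\asymp d_{GH}(V,V^{tr})\asymp
\Bigl(\sum_{j=1}^g\sigma_j^{-2}\Bigr)^{1/2}\le\sqrt g.
$$
After rescaling $V$ to diameter $1$, its distance to the boundary $T_g$ is
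$$
\asymp\Bigl(\sum_{j=1}^g\sigma_j^{-2}\Big/\sum_{j=1}^g\sigma_j^{2}\Bigr)^{1/2}.
$$
\end{Thm}

In \S3 we allow any polarization. We list its type $d=(d_1,\dots,d_g)$ in
\textit{decreasing} order, so that $d_g\mid\cdots\mid d_1$.

\begin{Thm}[{cf.\ \ref{general}}]\label{intro2}
For every $g$, every type $d$ and every $1\le a\le g$,
$$
\sup_{V\text{ of type }d}\rho_{g+a-1}(V)\asymp
\Bigl(a^2(d_1\cdots d_a)^{2/a}+\sum_{k=a+1}^g(2k-1)d_k^2\Bigr)^{1/4}.
$$
In particular, for the collapse to half dimension,
$$
\sup_{V\text{ of type }d}\rho_g(V)\asymp
\Bigl(\sum_{i,j=1}^g\gcd(d_i,d_j)^2\Bigr)^{1/4}.
$$
\end{Thm}

This covers all target dimensions, as $\rho_m$ is unbounded for $m<g$ and
vanishes for $m\ge2g$. For principal polarizations the right hand side is
$\sqrt g$, so that order is optimal in Theorem \ref{intro1}.

In \S4 we let $g$ vary. New limits appear, which lie outside the infinite join
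$\bar{A_\infty}^T$ of \cite[\S2.3]{Od}.

\begin{Thm}[{cf.\ \ref{infinite}}]\label{intro3}
A family of principally polarized abelian varieties of arbitrary dimensions,
rescaled to diameter $1$, is Gromov-Hausdorff precompact if and only if its
slope sequences are precompact in $\ell^2$. The possible limits are exactly the
$\ell^2$-tori of diameter $1$, that is, the inverse limits of Harder-Narasimhan
towers of flat tori with square summable slopes.
\end{Thm}

Let us place these results among earlier ones. For fixed $g$, Odaka and Oshima
\cite{OO} identified $\bar{A_g}^T$ with a Satake compactification and with a
Morgan-Shalen type compactification, and Fang and Gomez \cite{FG} related these
degenerations to the asymptotics of the Weil-Petersson metric. Limits of flat
tori of bounded dimension are also treated in \cite{BDP}. In place of the Siegel
reduction used in \cite{Od}, whose constants depend on $g$, we use the canonical
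filtration of Stuhler \cite{St} and Grayson \cite{Gra}. It is known that this
filtration determines the \textit{diameter} of a flat torus up to an absolute
factor, by work of Regev and Stephens-Davidowitz \cite{RS}, Dadush \cite{Da},
and Klartag and Lehec \cite{KL}. The upper bound in Theorem \ref{intro1} follows
quickly from that.

The main new points are the lower bound in Theorem \ref{intro1} and the formula
of Theorem \ref{intro2}. The former rests on a Bishop-Gromov type inequality
whose error is \textit{quadratic} in the Gromov-Hausdorff distance and
independent of the dimension (Proposition \ref{BG}). We derive it, with the help
of the appendix, from the convex partitions that Gromov introduced for his waist
theorem \cite{Gro,Me}. The latter comes from repeatedly collapsing parts of the
symplectic leaves of quotient tori.

\begin{Rem}
The estimates are optimal up to absolute constants. We do not determine the best
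constants. For non-principal polarizations we determine the supremum of
$\rho_m$, and not its value at each $V$.
\end{Rem}

\section{The distance to the boundary of $\bar{A_g}^T$}

\subsection{Slopes of flat tori}\label{sec.slopes}

\begin{ntt}
A flat torus is $T=E/\Lambda$ for a lattice $\Lambda$ in a Euclidean space $E$.
We allow a point, which has volume $1$. The dual torus is $T^*=E/\Lambda^*$, and
$\sys T$ is the length of a shortest nonzero vector of $\Lambda$. The Voronoi
cell
$$P_T:=\{x\in E\mid |x|\le|x-v|\text{ for all }v\in\Lambda\}$$
is a symmetric convex fundamental domain. A subtorus $F\subset T$ is a closed
connected real subgroup with its intrinsic flat metric, and $T/F$ has the
quotient metric.
\end{ntt}

Splitting $E$ orthogonally along $F$ gives
\begin{equation}\label{pyth}
d_{T/F}(\bar x,\bar y)^2\le d_T(x,y)^2\le d_{T/F}(\bar x,\bar y)^2+(\diam F)^2.
\end{equation}
Hence $d_{GH}(T,T/F)\le\frac12\diam F$, and squared diameters are subadditive
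along filtrations by subtori.

The torus $T$ is \textit{semistable} if
$(\vol F)^{1/\dim F}\ge(\vol T)^{1/\dim T}$ for all subtori $F\ne0$. By
\cite{St,Gra}, every $T$ has a unique filtration by subtori whose graded pieces
are semistable with strictly increasing values of $\vol^{1/\dim}$. These values,
each repeated according to the dimension of its piece, are the \textit{slopes}
$\sigma_1\ge\dots\ge\sigma_n$ of $T$, where $n=\dim T$. We put $\sigma_j=0$ for
$j>n$, and call $k$ a \textit{break} if $k=0$ or $\sigma_k>\sigma_{k+1}$. We use
the following standard properties.

\begin{Fac}[\cite{St,Gra}]\label{HN}
For each break $k$, the filtration gives a quotient $T^{(k)}$ with slopes
$\sigma_1,\dots,\sigma_k$, whose kernel has slopes $\sigma_{k+1},\dots,\sigma_n$.
We have $\vol T=\sigma_1\cdots\sigma_n$ and $\sys T\ge\sigma_n$. The slopes of
$T^*$ are $\sigma_n^{-1},\dots,\sigma_1^{-1}$. When the flat metric varies, the
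slopes vary continuously, and the kernel at a break is locally constant.
\end{Fac}

\begin{Fac}[{\cite[\S6]{RS} with \cite{KL}}]\label{RS}
There is an absolute constant $\kappa$ such that every semistable flat torus of
dimension $n$ and volume $1$ has diameter at most $\kappa\sqrt n$.
\end{Fac}

Indeed, \cite{RS} proves this assuming the slicing conjecture, which is the
theorem of \cite{KL}. Together with \eqref{pyth}, it gives for every flat torus
\begin{equation}\label{diam.up}
(\diam T)^2\le\kappa^2\sum_j\sigma_j^2.
\end{equation}

\subsection{The canonical collapse of an abelian variety}

Let $V=\C^g/\Lambda$ be principally polarized. Then
$\Lambda^*=\sqrt{-1}\Lambda$, so $V$ is isometric to its dual and
$$\sigma_{2g+1-j}=\sigma_j^{-1},\qquad \sigma_1\ge\dots\ge\sigma_g\ge1.$$
Let $r\le g$ be the number of slopes greater than $1$. We define
$$V^{tr}:=V^{(r)},\qquad s(V):=\Bigl(\sum_{j=1}^g\sigma_j^{-2}\Bigr)^{1/2}\le\sqrt g.$$

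\begin{Thm}\label{ppav}
There is an absolute constant $c>0$ such that, for all $g$ and all $V\in A_g$,
$$c\,s(V)\le\rho_g(V)\le d_{GH}(V,V^{tr})\le\kappa\,s(V).$$
\end{Thm}

The kernel $F$ of $V\to V^{tr}$ has the slopes $\sigma_j^{-1}$ $(j\le r)$,
together with $2(g-r)$ slopes equal to $1$. Thus \eqref{diam.up} gives
\begin{equation}\label{fibre}
(\diam F)^2\le2\kappa^2s(V)^2,\qquad
\bigl(\diam (V^{tr})^*\bigr)^2\le\kappa^2s(V)^2.
\end{equation}
This proves the upper bound. The lower bound occupies the rest of \S2.

\subsection{Gaussian volume}

For a flat torus $T$ and $t>0$, put
$$
Z_T(t):=\frac1{\vol T}\int_Te^{-\pi d_T(0,x)^2/t}dx
=\frac1{\vol T}\int_{P_T}e^{-\pi|x|^2/t}dx.
$$
Define $\varphi(x):=x/e$ for $0\le x\le e$, and $\varphi(x):=\log x$ for
$x\ge e$. This function is concave, vanishes at $0$, and satisfies
$\varphi\ge\log$.

\begin{Lem}\label{Zup}
We have $-2\log Z_T(t)\ge\sum_j\varphi(\sigma_j^2/t)$.
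\end{Lem}

\begin{proof}
Choose orthonormal coordinates on $E$ such that, for every break $k$, the map
$T\to T^{(k)}$ is given by the first $k$ coordinates. Put
$w_j:=\min\{1,\sigma_j^2/(et)\}$ and
$$h_k(x):=\exp\Bigl(-\pi\sum_{j\le k}\frac{x_j^2}{tw_j}\Bigr)\qquad(1\le k\le n).$$
For a break $k$, bound $h_k$ by its periodization over the lattice of $T^{(k)}$.
This shows that the mean of $h_k$ over $P_T$ is at most
$\prod_{j\le k}(tw_j/\sigma_j^2)^{1/2}$.

Now $e^{-\pi|x|^2/t}=\prod_kh_k(x)^{w_k-w_{k+1}}$. The exponents are
nonnegative, vanish unless $k$ is a break, and have sum $w_1\le1$. H\"older's
inequality gives $Z_T(t)\le\prod_{j\le n}(tw_j/\sigma_j^2)^{w_j/2}$, which is the
assertion.
\end{proof}

Since $Z_T(t)\ge e^{-\pi(\diam T)^2/t}$, taking $t$ large recovers the converse
of \eqref{diam.up} (cf.\ \cite{Da}):
\begin{equation}\label{diam.low}
(\diam T)^2\ge\frac1{2\pi e}\sum_j\sigma_j^2.
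\end{equation}

\begin{Lem}\label{Zlow}
For a subtorus $F\subset T$ with quotient $B$,
$$-2\log Z_T(1)\le2\log\vol B+2\pi(\diam F)^2+16\pi(\diam B^*)^2.$$
\end{Lem}

\begin{proof}
By \eqref{pyth}, $Z_T(1)\ge e^{-\pi(\diam F)^2}Z_B(1)$. Write $B=E/\Gamma$, and put
$$\gamma(x):=e^{-\pi|x|^2},\qquad p(x):=\sum_{v\in\Gamma}\gamma(x+v),\qquad
\theta:=\sum_{v\in\Gamma}e^{-\pi|v|^2/4}.$$
For $x\in P_B$ we have
$\gamma(x)=\max_v\gamma(x+v)\ge\sum_v\gamma(x+v)^2/p(x)$. Hence
$\vol B\cdot Z_B(1)\ge\int_E\gamma^2/p$. H\"older's inequality gives
$$1=\Bigl(\int_E\gamma\Bigr)^3\le\Bigl(\int_E\frac{\gamma^2}p\Bigr)
\Bigl(\int_E\sqrt{\gamma p}\Bigr)^2,$$
while $\int_E\sqrt{\gamma p}\le\sum_v\int_E\sqrt{\gamma(x)\gamma(x+v)}\,dx=\theta$.
Therefore $\vol B\cdot Z_B(1)\ge\theta^{-2}$.

We bound $\theta$ by a standard argument on lattice Gaussians (cf.\ \cite{Ban}).
Let $q(x):=\sum_{\xi\in\Gamma^*}e^{-4\pi|x+\xi|^2}$. Pairing $\xi$ with $-\xi$
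shows that $q(x)\ge e^{-4\pi|x|^2}q(0)$. By Poisson summation, $q(0)$ is $\theta$
times the mean of $q$. Averaging over $P_{B^*}$ gives
$\theta\le e^{4\pi(\diam B^*)^2}$, and the lemma follows.
\end{proof}

\subsection{Obstructions to collapse}

We first turn a Gromov-Hausdorff approximation into a continuous map to a
Euclidean space. No bound on injectivity radii is needed. For an earlier use of
the Borsuk-Ulam theorem to bound Gromov-Hausdorff distances from below, see
\cite{LMS}.

\begin{Lem}\label{logmap}
Suppose that $\rho_m(T)<\epsilon$. Then there is a continuous map
$f\colon P_T\to\R^m$ with the following property. If $b_1,\dots,b_N\in P_T$
satisfy $\sum b_i=0$ and $f(b_1)=\dots=f(b_N)$, then $|b_i|\le56\epsilon$ for
all $i$.
\end{Lem}

\begin{proof}
Put $\eta:=2\epsilon$ and $K:=\frac12P_T$. For $x,y\in K$ we have $x-y\in P_T$,
so $d_T(x,y)=|x-y|$. There are a flat torus $Y$ of dimension at most $m$ and a
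map $T\to Y$ which sends $0$ to $0$ and changes distances by at most $\eta$. For
$x\in K$, let $G(x)\in\R^m$ be a shortest lift of the image of $x$. Then
$$|G(x)|\le|x|+\eta,\qquad|G(x)-G(y)|^2\ge|x-y|^2-2\eta|x-y|,$$
and so
$\langle G(x),G(y)\rangle\le\langle x,y\rangle+2\eta(|x|+|y|)+\eta^2$.
Let $f_0:=\sum_i\chi_iG(x_i)$, where $\{\chi_i\}$ is a finite partition of unity
on $K$ and $x_i$ lies in the support of $\chi_i$. If the supports are small
enough, the continuous map $f_0$ satisfies $|f_0(x)|\le|x|+2\eta$ and
\begin{equation}\label{inner}
\langle f_0(x),f_0(y)\rangle\le\langle x,y\rangle+2\eta(|x|+|y|)+2\eta^2.
\end{equation}

Suppose that $b_i\in K$ have sum zero and a common value $z=f_0(b_i)$. Let
$R:=\max|b_i|=|b_1|$. Averaging \eqref{inner} over all pairs $(b_i,b_j)$ gives
$|z|^2\le4\eta R+2\eta^2$. Applying \eqref{inner} to $(b_1,-b_1)$ gives
$$|z|(R+2\eta)\ge R^2-4\eta R-2\eta^2,$$
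so $|z|\ge R-6\eta$. These two bounds force $R<14\eta=28\epsilon$. We take
$f(x):=f_0(x/2)$.
\end{proof}

The Borsuk-Ulam theorem, applied to $f$ with $N=2$, yields the following.

\begin{Cor}\label{ball}
If $P_T$ contains an $(m+1)$-dimensional Euclidean ball of radius $R$ centered at
$0$, then $\rho_m(T)\ge R/56$.
\end{Cor}

This does not suffice for Theorem \ref{ppav}: for $\C^g/\Z[\sqrt{-1}]^g$ and
$m=g$, it gives only a constant in place of $\sqrt g$. We need the following
stronger obstruction.

\begin{Prop}\label{BG}
For every flat torus $T$, every $m\ge1$ and $0<t\le1$,
$$2\log\frac{Z_T(1)}{Z_T(t)}\le m\log\frac1t+\frac{2\pi}t\bigl(56\rho_m(T)\bigr)^2.$$
\end{Prop}

\begin{proof}
Let $\nu_u$ be the probability measure on $P_T$ with density proportional to
$e^{-\pi|x|^2/u}$. By Lemma \ref{logmap} and Proposition \ref{partition} of the
appendix,
$$2u\frac d{du}\log Z_T(u)=\frac{2\pi}u\int|x|^2d\nu_u
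\le m+\frac{2\pi}u\bigl(56\rho_m(T)\bigr)^2.$$
Divide by $u$ and integrate from $t$ to $1$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{ppav}]
Write $s=s(V)$. We have $\vol V^{tr}=\sigma_1\cdots\sigma_g$, so Lemma \ref{Zlow}
and \eqref{fibre} give
$$-2\log Z_V(1)\le\sum_{j\le g}\log\sigma_j^2+20\pi\kappa^2s^2.$$
Let $0<t\le1$ and $j\le g$. Then $\varphi(\sigma_j^2/t)\ge\log(\sigma_j^2/t)$.
Since $\sigma_j^{-2}\le1$, concavity also gives
$\varphi(\sigma_j^{-2}/t)\ge\sigma_j^{-2}\log(1/t)$. Hence Lemma \ref{Zup} yields
$$-2\log Z_V(t)\ge\sum_{j\le g}\log\sigma_j^2+(g+s^2)\log\frac1t.$$
Subtract, and apply Proposition \ref{BG} with $m=g$. The terms $g\log(1/t)$
cancel, leaving
$$s^2\Bigl(\log\frac1t-20\pi\kappa^2\Bigr)\le\frac{2\pi}t\bigl(56\rho_g(V)\bigr)^2.$$
We conclude by taking $t=\exp(-20\pi\kappa^2-1)$.
\end{proof}

\begin{Cor}\label{boundary}
For $V\in A_g$, let $\hat V$ be its rescaling to diameter $1$. Then
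$$\inf_{Y\in T_g}d_{GH}(\hat V,Y)\asymp\frac{s(V)}{\diam V}\asymp
\Bigl(\sum_{j\le g}\sigma_j^{-2}\Big/\sum_{j\le g}\sigma_j^{2}\Bigr)^{1/2}.$$
\end{Cor}

\begin{proof}
The second comparison follows from \eqref{diam.up} and \eqref{diam.low}. The
lower bound in the first follows from Theorem \ref{ppav}. For the upper bound,
let $B$ be $V^{tr}$ rescaled by $1/\diam V$, and put
$\delta:=d_{GH}(\hat V,B)\le\kappa s(V)/\diam V$. Then $1-2\delta\le\diam B\le1$.
If $B$ is not a point, rescaling it to diameter $1$ moves it by at most $\delta$.
If $B$ is a point, then $\delta=1/2$, and every $Y\in T_g$ is within $1/2$ of
$\hat V$.
\end{proof}

\begin{Rem}
The lower bounds in this paper remain true if $Y$ ranges over all closed
Riemannian manifolds of nonnegative sectional curvature and dimension at most
$m$. In Lemma \ref{logmap}, take for $G(x)$ the initial vector of a minimizing
geodesic from the image of $0$, and use Toponogov's theorem.
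\end{Rem}

\section{Arbitrary polarizations}

Fix a type $d_g\mid\cdots\mid d_1$ and an integer $1\le a\le g$. Put
$$\delta_k:=(d_1\cdots d_k)^{1/k},\qquad
N:=\Bigl(a^2\delta_a^2+\sum_{k=a+1}^g(2k-1)d_k^2\Bigr)^{1/4}.$$
For $a=1$ we have $N^4=\sum_k(2k-1)d_k^2=\sum_{i,j}\gcd(d_i,d_j)^2$.

\begin{Thm}\label{general}
\begin{enumerate}
\item Every polarized abelian variety $V$ of type $d$ has a subtorus $F$ with
$\dim_\R V/F<g+a$ and $\diam F\le8\kappa N$. In particular,
$\rho_{g+a-1}(V)\le4\kappa N$.
\item Some polarized abelian variety $V$ of type $d$ satisfies
$\rho_{g+a-1}(V)\ge cN$, where $c>0$ is an absolute constant.
\end{enumerate}
\end{Thm}

\subsection{Collapsing along symplectic leaves}

The slopes of $V$ are no longer symmetric. As a substitute, we use the Poisson
structure that a quotient torus inherits from $V$. Its leaves are compact and
have controlled volume.

\begin{Lem}\label{leaf}
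Let $B$ be a quotient torus of $V$ of real dimension $g+b$, with $b\ge1$. Then
$B$ has a subtorus $S$ of dimension $2k$, for some $b\le k\le g$, such that
$\vol S\le\delta_k^k$.
\end{Lem}

\begin{proof}
Write $V=E/\Lambda$, and let $\Pi$ be the symplectic form on $E^*$ inverse to the
K\"ahler form. In a suitable basis $\{\alpha_j,\beta_j\}$ of $\Lambda$ we have
$\Pi=\sum_jd_j^{-1}\alpha_j\wedge\beta_j$. The characters of $B$ span a rational
subspace $U\subset E^*$ of dimension $g+b$. The radical $U_0$ of $\Pi|_U$ is
rational, and has dimension at most $g-b$. Thus $\dim U/U_0=2k$ with
$b\le k\le g$.

Let $S\subset B$ be the subtorus whose Lie algebra is the annihilator of $U_0$.
Its dual lattice is the image of $\Lambda^*\cap U$ in $U/U_0$, with the quotient
metric. Choose $\xi_1,\dots,\xi_{2k}\in\Lambda^*\cap U$ mapping to a basis of it,
and let $\xi_i'$ be their orthogonal projections to $U\cap U_0^\perp$. Then
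$\Pi(\xi_i',\xi_j')=\Pi(\xi_i,\xi_j)$, so Wirtinger's inequality gives
$$\frac1{\vol S}=|\xi_1'\wedge\dots\wedge\xi_{2k}'|
\ge\Bigl|\frac{\Pi^k}{k!}(\xi_1,\dots,\xi_{2k})\Bigr|.$$
The right hand side is nonzero, as $\Pi$ is nondegenerate on $U/U_0$. It belongs
to $(d_1\cdots d_k)^{-1}\Z$, because any product of $k$ of the $d_j$ divides
$d_1\cdots d_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general} (1)]
Replace $d_1,\dots,d_a$ by $\delta_a,\dots,\delta_a$, and call the resulting
nonincreasing sequence $d'$. The geometric mean of its first $k$ terms is
$\delta_k':=\delta_{\max\{k,a\}}$, and $N^4=\sum_k(2k-1)(d_k')^2$. Carleman's
inequality for the sequence $k(d_k')^2$, together with $(k!)^{1/k}\ge k/e$, gives
\begin{equation}\label{carleman}
\sum_{k=1}^gk(\delta_k')^2\le e^2N^4.
\end{equation}
Put $\psi(i):=2\sum_{i/2\le j\le g}(\delta_j')^2$. Since $\delta'$ is
nonincreasing, we obtain for $a\le k\le g$ and $1\le i\le k$
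\begin{equation}\label{psi}
k^2\delta_k^2\le2e^2N^4,\qquad k\delta_k^2\le\psi(i),\qquad
\sum_{i\ge1}\psi(i)\le4e^2N^4.
\end{equation}

We start from $B=V$ and repeat the following step as long as $\dim B=g+b$ with
$b\ge a$. Take $S\subset B$ and $k\ge b$ as in Lemma \ref{leaf}. The slopes
$\tau_1\ge\dots\ge\tau_{2k}$ of $S$ satisfy $(\tau_k\tau_{2k})^k\le\vol S$, so
$\tau_k\tau_{2k}\le\delta_k$. We choose a nonzero member $S'$ of the canonical
filtration of $S$ as follows, and replace $B$ by $B/S'$.
\begin{itemize}
\item If $\tau_k^2\le N^2/k$, let $S'$ be the largest member whose slopes are at
most $\tau_k$. Then $\dim S'>k\ge b$, so this step is the last one. By
\eqref{diam.up}, $(\diam S')^2\le2\kappa^2N^2$.
\item Otherwise $\tau_{2k}^2\le k\delta_k^2/N^2$. Let $S'$ be the smallest
nonzero member, of dimension $l\le2k$. All its slopes equal $\tau_{2k}$, so
$(\diam S')^2\le\kappa^2lk\delta_k^2/N^2$.
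\end{itemize}

By \eqref{psi}, the last step has $(\diam S')^2\le4e^2\kappa^2N^2$ in either case.
Each earlier step is of the second kind and has $b-l\ge a$. It therefore satisfies
$$(\diam S')^2\le\frac{\kappa^2}{N^2}\sum_{b-l<i\le b}\psi(i).$$
The intervals $(b-l,b]$ of different steps are disjoint, so the earlier steps
contribute at most $4e^2\kappa^2N^2$ in total. The kernel $F$ of the map from $V$
to the final quotient is filtered with graded pieces $S'$. By \eqref{pyth},
$(\diam F)^2\le8e^2\kappa^2N^2<(8\kappa N)^2$.
\end{proof}

\subsection{Extremal examples}

We use two known existence results.

\begin{Fac}\label{exist}
\begin{enumerate}
\item \textup{(Bauer \cite{Ba}, extending Buser-Sarnak \cite{BS})} There is a
polarized abelian variety $V_0$ of type $(d_1,\dots,d_a)$ with
$(\sys V_0)^2\ge a\delta_a/(\pi e)$.
\item \textup{(Conway-Thompson, see \cite[Ch.\ II, \S9]{MH})} There is an absolute
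constant $0<c_0\le1$ such that every $\R^b$ contains a self-dual lattice whose
nonzero vectors have squared length at least $c_0b$.
\end{enumerate}
\end{Fac}

\begin{proof}[Proof of Theorem \ref{general} (2)]
We give one example for each of the two terms of $N^4$. Let $C_k(R)$ be the
rectangular elliptic curve with sides $R$ and $d_k/R$, which has a polarization
of degree $d_k$. Recall that the Voronoi cell of a product is the product of the
Voronoi cells.

First take $V=V_0\times\prod_{k>a}C_k(R)$ with $R=\sys V_0$. Its Voronoi cell
contains a ball of radius $R/2$ and dimension $2a+(g-a)=g+a$. Corollary
\ref{ball} gives
\begin{equation}\label{ex1}
\rho_{g+a-1}(V)\ge\frac1{112}\Bigl(\frac{a\delta_a}{\pi e}\Bigr)^{1/2}.
\end{equation}

Next put $b_i:=2^ia$ and $n_i:=b_0+\dots+b_i$, and let $p\ge0$ be maximal with
$n_p\le g$. Now define $R>0$ by $R^4=\sum_{i=0}^pb_i^2d_{n_i}^2$. Since
$n_{i+1}\le4b_i$, grouping the indices into the intervals $(n_i,n_{i+1}]$ gives
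\begin{equation}\label{blocks}
\sum_{k>a}(2k-1)d_k^2\le16R^4.
\end{equation}
For $0\le i\le p$, choose $L_i\subset\R^{b_i}$ as in Fact \ref{exist} (2). Choose
a sublattice $L_i'\subset L_i$ with elementary divisors $d_k$,
$n_i-b_i<k\le n_i$. Then $L_i'\subset d_{n_i}L_i$. For every $u>0$,
$$V_i:=\C^{b_i}/(uL_i+\sqrt{-1}\,u^{-1}L_i')$$
is a polarized abelian variety whose type consists of these $d_k$. It is
isometric to $B_i\times F_i$, where $B_i=\R^{b_i}/uL_i$ and
$F_i=\R^{b_i}/u^{-1}L_i'$. Choose $u$ so that $\sys B_i=R$. Then
$r_i:=\sys F_i\ge c_0b_id_{n_i}/R$, and hence $\sum_ir_i^2\ge c_0^2R^2$.

Let $V$ be the product of these $p+1$ varieties and the curves $C_k(R)$,
$k>n_p$. It has type $d$. The tori $B_i$ and the circles of length $R$ contribute
a $g$-dimensional ball of radius $R/2$ to $P_V$. Since $b_i\ge a$, there are
linear isometric embeddings $\iota_i\colon\R^a\to\R^{b_i}$. The Voronoi cell of
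$\prod_iF_i$ contains
$$\bigl\{(\tfrac12r_i\iota_i(z))_i\bigm|z\in\R^a,\ |z|\le1\bigr\},$$
which is an $a$-dimensional ball of radius $\frac12(\sum r_i^2)^{1/2}$. Thus $P_V$
contains a ball of dimension $g+a$ and radius $c_0R/2$. Corollary \ref{ball} gives
$\rho_{g+a-1}(V)\ge c_0R/112$. By \eqref{ex1} and \eqref{blocks}, one of the two
examples satisfies the required bound.
\end{proof}

\begin{Rem}
The products $\prod_kC_k(R)$ with $R\to\infty$ show that $\rho_m$ is unbounded for
$m<g$. The order $N$ can be smaller than the diameter
$\asymp(\sum d_k)^{1/2}$ of the product of square elliptic curves. For instance,
if $d_k$ is the largest power of $2$ not exceeding $g/k$, then
$\sup\rho_g\asymp\sqrt g\,(\log 2g)^{1/4}$, while
$(\sum d_k)^{1/2}\asymp\sqrt{g\log 2g}$.
\end{Rem}

\section{Completing the infinite join}

We now allow the dimension to be unbounded. The objects below are closely related
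to the pro-Euclidean lattices studied by Bost \cite{Bo}.

\begin{Def}
Let $\sigma\in\ell^2$ be a nonincreasing sequence of nonnegative numbers. Suppose
that for each break $k$ of $\sigma$ we are given a flat torus $X^{(k)}$ with slopes
$\sigma_1,\dots,\sigma_k$, identified with the canonical quotient of the next
torus of the tower, if there is one. We call $X:=\varprojlim X^{(k)}$, with the
metric $d_X:=\sup_kd_{X^{(k)}}$, an \textit{$\ell^2$-torus} with slopes $\sigma$.
\end{Def}

By \eqref{pyth} and \eqref{diam.up},
\begin{equation}\label{tail}
0\le d_X-d_{X^{(k)}}\le\kappa\Bigl(\sum_{j>k}\sigma_j^2\Bigr)^{1/2}.
\end{equation}
Hence $d_X$ induces the compact inverse limit topology, and $X^{(k)}\to X$ in the
Gromov-Hausdorff sense. If $\sigma$ has finite support, $X$ is an ordinary flat
torus. The simplest other examples are the products $\prod_j\R/\sigma_j\Z$.

\begin{Thm}\label{infinite}
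\begin{enumerate}
\item A family of flat tori of arbitrary dimensions is Gromov-Hausdorff precompact
if and only if its slope sequences are precompact in $\ell^2$.
\item The limits of principally polarized abelian varieties, rescaled to diameter
$1$, are exactly the $\ell^2$-tori of diameter $1$.
\item The metric space $X$ underlying an $\ell^2$-torus determines $\sigma$ and all
$X^{(k)}$. Flat tori $Y_i$ converge to $X$ if and only if $\sigma(Y_i)\to\sigma$ in
$\ell^2$ and $Y_i^{(k)}\to X^{(k)}$ for every break $k$ of $\sigma$.
\end{enumerate}
\end{Thm}

\begin{proof}
(1) Consider a precompact family. Its slope sequences are bounded in $\ell^2$ by
\eqref{diam.low}. Given $\epsilon>0$, there is $M\ge2$ such that each member $T$ is
covered by $M$ balls of radius $\epsilon$. By homogeneity,
$Z_T(t)\ge M^{-1}e^{-\pi\epsilon^2/t}$. With $t:=\epsilon^2/(2\log M)$, Lemma
\ref{Zup} gives
$$\sum_j\min\{\sigma_j^2/e,t\}\le2\pi\epsilon^2+2t\log M\le8\epsilon^2.$$
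Thus at most $8\epsilon^2/t$ slopes satisfy $\sigma_j^2\ge et$, and the squares of
the others have sum at most $8e\epsilon^2$. The tails are therefore uniformly
small, which proves precompactness in $\ell^2$.

Conversely, suppose that $\sigma(Y_i)\to\sigma$ in $\ell^2$. A break $k$ of $\sigma$
is a break of $Y_i$ for large $i$. The tori $Y_i^{(k)}$ have bounded volumes, and
their systoles are bounded below. By Mahler's compactness theorem and a diagonal
argument, we may assume that their lattices converge for every break $k$. By Fact
\ref{HN}, the limits $X^{(k)}$ form the tower of an $\ell^2$-torus $X$ with slopes
$\sigma$. Applying \eqref{tail} to $X$ and to the $Y_i$ shows that $Y_i\to X$.

(2) By the proof of (1), every limit is an $\ell^2$-torus. Conversely, as in
\cite{Od}, a flat torus $\R^k/\Gamma$ is the limit as $u\to\infty$ of the
principally polarized varieties $\C^k/(u\Gamma+\sqrt{-1}\,u^{-1}\Gamma^*)$, rescaled
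by $u^{-1}$. By \eqref{tail} and a diagonal argument, every $\ell^2$-torus of
diameter $1$ is a limit.

(3) Let $E_k$ be the Lie algebra of $X^{(k)}$. Orthogonal splittings make these
spaces an increasing family. Let $H$ be the Hilbert completion of their union, and
$\exp\colon H\to X$ the natural homomorphism. Taking a weak limit of shortest lifts
from the $X^{(k)}$, we see that $d_X(0,x)=\min\{|h|\mid\exp h=x\}$. Since $H$ is
strictly convex, any metric midpoint $y$ of two points $x,z$ satisfies $x+z=2y$.
Also, $y$ is a metric midpoint of $y\pm\exp h$ for all small $h\in E_k$.

Let $\Phi\colon X\to X'$ be an isometry of $\ell^2$-tori with $\Phi(0)=0$, and let
$\chi\colon X'\to\R/\Z$ be a character. On each $E_k$, the continuous map
$\chi\circ\Phi\circ\exp$ locally satisfies the midpoint equation, so it lifts to a
linear function. Since $\exp(\bigcup E_k)$ is dense, $\chi\circ\Phi$ is a character.
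Hence $\Phi$ identifies the character groups. It preserves the Lipschitz constants
of characters, which are their Euclidean norms. For a break $k>0$, the characters
of $X^{(k)}$ form the largest sublattice of finite rank all of whose slopes are at
most $\sigma_k^{-1}$. Thus $\Phi$ identifies the two towers.

The convergence criterion now follows. It is sufficient by \eqref{tail}. It is
necessary by the proof of (1), applied to arbitrary subsequences, together with
the uniqueness just proved.
\end{proof}

\begin{Rem}
For fixed $g$, a sequence leaving every compact subset of $A_g$ has
$\sigma_1\to\infty$ and $\sigma_{g+1}\le1$. After rescaling, at most $g$ slopes
survive in the limit. This recovers the classification of \cite{Od}.
\end{Rem}

\appendix
\section{Convex partitions and second moments}

Here we prove the estimate used in Proposition \ref{BG}. Step \ref{step1} is
Gromov's version of the Borsuk-Ulam theorem \cite{Gro,Me}, whose proof we recall.
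The idea of making the cells almost $m$-dimensional is also Gromov's. We use
barycenters as the centers of the cells, so that second moments split exactly.

\begin{Prop}\label{partition}
Let $P\subset\R^n$ be a symmetric convex body and $f\colon P\to\R^m$ a continuous
map, with $m\ge1$. Suppose that every finite family of points of $P$ with sum zero,
on which $f$ is constant, lies in the ball $\{|x|\le R\}$. Then the probability
measure $\nu$ on $P$ with density proportional to $e^{-\pi|x|^2/t}$ satisfies
$$\int|x|^2d\nu\le\frac{mt}{2\pi}+R^2.$$
\end{Prop}

\begin{proof}
By the Brascamp-Lieb variance inequality \cite{BL}, the normalized restriction of
$\nu$ to any convex body in $P$ has covariance matrix at most $\frac t{2\pi}I$.
This settles the case $n\le m$, so we assume $n>m$.

By compactness of the Grassmannian, there is a finite family $\mathcal E$ of
$(m+1)$-dimensional subspaces with the following property. For each
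$(m+1)$-dimensional subspace $U$, with orthogonal projection $p_U$, some
$E\in\mathcal E$ satisfies $|p_Uu|^2\ge1/2$ for all unit vectors $u\in E$. Let $l$
be a multiple of $|\mathcal E|$, and let $E_1,\dots,E_l$ run periodically through
$\mathcal E$.

\begin{Step}[Choosing the partition]\label{step1}
For each $1\le i\le l$ and each word $w\in\{+,-\}^{i-1}$, choose a unit vector
$u_w\in E_i$. Starting from $P_\emptyset=P$, cut $P_w$ into two parts $P_{w\pm}$ of
equal measure by a hyperplane normal to $u_w$, with $u_w$ pointing into $P_{w+}$.
The hyperplane is unique. Hence the $2^l$ final cells and their barycenters depend
continuously on $u=(u_w)\in\Sigma:=(S^m)^{2^l-1}$. Let $A_w(u)$ be the sum of the
values of $f$ at the barycenters of the final cells inside $P_w$, and put
$s_w:=A_{w+}-A_{w-}\in\R^m$.

The automorphism group $G$ of the binary tree of depth $l$ acts on $\Sigma$ and on
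$(\R^m)^{2^l-1}$. It permutes the nodes, and changes the sign at each node where it
reverses the order of the two children. The action on $\Sigma$ is free, since a
nontrivial element fixes some node and exchanges its children. The map $s=(s_w)$ is
equivariant. It is thus a section of a vector bundle over the closed manifold
$\Sigma/G$, of rank $\dim\Sigma$.

Linear surjections $p_i\colon E_i\to\R^m$ give another section
$u\mapsto(p_i(u_w))$. Its zeros in $\Sigma$ are transverse, and there are
$2^{2^l-1}=|G|$ of them, so they form a single orbit. Hence the top Stiefel-Whitney
class of the bundle is nonzero, and $s$ has a zero. We fix such a zero. By induction
from the leaves, $f$ takes the same value at all final barycenters. Their sum is
$2^l\int x\,d\nu=0$, so all of them have norm at most $R$.
\end{Step}

\begin{Step}[The cells are almost $m$-dimensional]
Let $\xi$ be a random point with law $\nu$, and put $D:=\diam P$. Let
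$\mathcal F_i$ be the partition after $i$ rounds of cuts, and
$M_i:=\EE[\xi\mid\mathcal F_i]$. Let $u_i\in E_i$ be the direction of the $i$-th cut
of the cell containing $\xi$, and $c_i$ the median of $\langle u_i,\xi\rangle$ given
$\mathcal F_{i-1}$. Since the two halves have equal measure,
$$\EE\bigl[\,|\langle u_i,\xi\rangle-c_i|\bigm|\mathcal F_{i-1}\bigr]
=|\langle u_i,M_i-M_{i-1}\rangle|.$$
So the conditional variance of $\langle u_i,\xi\rangle$ given $\mathcal F_{i-1}$ is at
most $D|M_i-M_{i-1}|$.

Let $C$ be the covariance matrix of $\xi$ given $\mathcal F_l$. Further conditioning
decreases expected variance, and the martingale increments are orthogonal. Hence
$$\sum_{i=1}^l\EE\langle Cu_i,u_i\rangle\le D\sum_{i=1}^l\EE|M_i-M_{i-1}|
\le D^2\sqrt l.$$
Let $\lambda$ be the $(m+1)$-st largest eigenvalue of $C$. Take for $U$ the span of
eigenvectors for the $m+1$ largest eigenvalues. The choice of $\mathcal E$ shows that
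$\langle Cu_i,u_i\rangle\ge\lambda/2$ for at least $l/|\mathcal E|$ indices $i$.
Therefore $\EE\lambda\le2|\mathcal E|D^2/\sqrt l$.
\end{Step}

Finally, $C\le\frac t{2\pi}I$ gives
$\operatorname{tr}C\le\frac{mt}{2\pi}+n\lambda$, so that
$$\EE|\xi|^2=\EE|M_l|^2+\EE\operatorname{tr}C
\le R^2+\frac{mt}{2\pi}+\frac{2n|\mathcal E|D^2}{\sqrt l}.$$
Letting $l\to\infty$ completes the proof.
\end{proof}

\end{document}
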